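\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{Gaussian Limits of the Hierarchical Spherical Model\\
by Rouch\'e's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchetti, Conti and Guidi showed that, in the local potential
approximation, the renormalization group trajectory of the
four--dimensional hierarchical spherical model tends to a Gaussian fixed
point at and above the critical temperature. A short proof of both
results is given. The trajectory is written as a root of
$G(t,p)=xp^{2}$, where $G$ is a positive superposition of M\"obius maps.
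One inequality on a fixed disc then yields the critical limit, with an
explicit error bound, in every dimension $d\geq 4$. The high temperature
limit follows from the same equation by a change of scale, for every
$d>2$.
\end{abstract}

\section{Introduction and Statement of Results}

This note gives a direct proof of the two central limit theorems of
\cite{MCG}. Beyond calculus, it uses the implicit function theorem and
Rouch\'e's theorem.

\head{Motivation.} Watanabe \cite{W} solved the $O(\infty)$ recursion of
the hierarchical model with two sites per block, and used the solution
to control the critical $O(N)$ trajectory in four dimensions for large
$N$. Limit laws for the magnetization of the hierarchical spherical
model are found in \cite{BHM,CM}. When the block size tends to one, the
recursion turns into a partial differential equation \cite{F}. At
$N=\infty$ that equation is linear in the inverse function, a fact
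exploited in \cite{CT,KNP} and traced back to S.-K. Ma in \cite{MCG};
see also \cite{DM}.

Marchetti, Conti and Guidi \cite{MCG} follow the trajectory that starts
from the uniform measure on a sphere. They make a Legendre transform,
integrate along characteristics, and locate a real root by a
monotonicity lemma and a comparison of graphs. They then apply a
contour integral form of the inverse function theorem around this
moving root, track its radius of validity, and expand the result
asymptotically. Their initial value comes from a continued fraction,
and the high temperature case requires a second pass through the
argument. We know of no later proof.

\head{The model.} The spins are uniformly distributed a priori on the
sphere of radius $\sqrt{\beta N}$ in $\mathbb{R}^{N}$, with $\beta>0$
the inverse temperature. Let $\phi_{0}^{(N)}$ be the characteristic
function of this measure. A sum of $n$ spins is normalized by
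$n^{-\gamma/2d}$, and $e^{-U(t,z)}$ represents its characteristic
function at the scale $t$. In the local potential approximation,
\begin{equation}
U_{t}=-\frac{c}{2}\left(\Delta U-|U_{z}|^{2}-\Delta U(t,0)\right)
+dU-\frac{\gamma}{2}\,z\cdot U_{z},\qquad
U(0,z)=-\ln\phi_{0}^{(N)}(z), \label{V}
\end{equation}
where $(\gamma,c)$ is either $(d+2,1)$ or $(d,e^{-2t})$. We assume $d>2$
and put $\beta_{c}=2d/(d-2)$.

\head{Limit laws.} Theorems \ref{gauss} and \ref{normal} below give
\begin{equation}
\lim_{t\to\infty}\lim_{N\to\infty}\frac{1}{N}U(t,\sqrt{N}z)=
\begin{cases}
|z|^{2} & \text{if }\gamma=d+2,\ \beta=\beta_{c},\ d\geq4,\\
-|z|^{2}/2\mu(\beta) & \text{if }\gamma=d,\ \beta<\beta_{c},
\end{cases}\label{limits}
\end{equation}
uniformly on compact sets, with $\mu(\beta)<0$. For $d=4$ they contain
the main theorems of Sections 2 and 4 of \cite{MCG}. The other
dimensions are announced there without proof.

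The inner limit in (\ref{limits}) has the same meaning as in \cite{MCG}.
It denotes the solution of the first order equation obtained by setting
$1/N=0$ in the radial form of (\ref{V}), started from the limit of the
initial values. Like \cite{MCG}, we work at $N=\infty$ and do not
estimate the finite $N$ solutions for $t>0$; see Remark \ref{inner}.

\head{Method.} The explicit solution at $d=4$ is due to \cite{MCG}. We
multiply it by $p^{2}$ and write its logarithm as an integral, which
gives a form of the Berlin--Kac saddle point equation \cite{BK,CM}. The
sign of the imaginary part of the integrand then shows that there is
only one branch. The sign of a real part confines that branch to a
shrinking neighborhood of $-1$. Functions preserving the upper
half--plane are also central in \cite{MCG}, where they describe the
branch itself.

\head{Outline.} Section \ref{CLT} treats the critical point and Section
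\ref{NF} the high temperature phase. Section \ref{CR} contains some
closing comments.

\section{Central Limit Theorem}\label{CLT}

\head{The radial equation.} Let $\gamma=d+2$. In the variable
$x=-|z|^{2}$, the function $u^{(N)}(t,x)=U(t,\sqrt{N}z)/N$ obeys
\begin{equation}
u_{t}=\frac{2}{N}xu_{xx}+u_{x}-2xu_{x}^{2}-(d+2)xu_{x}+du-u_{x}(t,0).
\label{uN}
\end{equation}
Its initial value is handled by the following statement, proved at the
end of this section.

\begin{proposition}\label{init}
As $N\to\infty$, uniformly on compact subsets of $|x|<1/(4\beta)$,
\[
u^{(N)}(0,x)\longrightarrow
u_{0}(x)=-\int_{0}^{x}\frac{\beta\,dy}{1+\sqrt{1+4\beta y}}\,.
\]
\end{proposition}

\head{The equation at $N=\infty$.} The spherical trajectory is the
solution, holomorphic near $x=0$, of
\begin{equation}
u_{t}=u_{x}-2xu_{x}^{2}-(d+2)xu_{x}+du-u_{x}(t,0),\qquad
u(0,x)=u_{0}(x). \label{u}
\end{equation}
At $x=0$ this reads $u_{t}=du$, so $u(t,0)=0$. Hence (\ref{u}) is
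equivalent to $u=\int_{0}^{x}p$ together with
\begin{equation}
p_{t}=\bigl(1-(d+2)x-4xp\bigr)p_{x}-2p(1+p),\qquad p(0,x)=u_{0}'(x).
\label{p}
\end{equation}
The corresponding problem for the inverse function $x=v(t,p)$ is
\begin{equation}
v_{t}-2p(1+p)v_{p}=-1+(d+2+4p)v,\qquad
v(0,p)=\frac{1}{2p}+\frac{\beta}{4p^{2}}\,. \label{v}
\end{equation}

\head{Main result.} Let
$\Omega_{t}=\mathbb{C}\setminus[(e^{2t}-1)^{-1},\infty)$, with
$\Omega_{0}=\mathbb{C}$. For $p\in\Omega_{t}$ define
\begin{equation}
G(t,p)=\frac{\beta-\beta_{c}}{4}\,e^{(d-2)t}+\frac{\beta_{c}}{4}
+\frac{p}{2}
+\frac{d}{4}\int_{1}^{e^{2t}}\frac{1+p}{1+p-p\lambda}\,
\lambda^{d/2-2}\,d\lambda . \label{G}
\end{equation}

\begin{theorem}\label{gauss}
Let $d>2$ and $\beta>0$.
\begin{enumerate}
\item[(a)] The function $v=G/p^{2}$, $p\in\Omega_{t}\setminus\{0\}$,
solves (\ref{v}). For $d=4$, with the principal logarithm,
\begin{equation}
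v(t,p)=\frac{1}{2p}+\frac{1}{p^{2}}-\frac{4-\beta}{4p^{2}}e^{2t}
-\frac{1+p}{p^{3}}\ln\left(1+p-pe^{2t}\right). \label{v4}
\end{equation}
\item[(b)] For each $t\geq0$, the equation $v(t,p)=x$ has exactly one
solution $\bar p(t,x)$ holomorphic near $x=0$, and
$u(t,x)=\int_{0}^{x}\bar p(t,y)\,dy$ solves (\ref{u}).
\item[(c)] Let $d\geq4$, $\beta=\beta_{c}$ and $t>9/8$. Then
$\bar p(t,\cdot)$ extends holomorphically to the disc $27|x|+9<8t$,
where
\begin{equation}
|\bar p(t,x)+1|\leq\frac{27|x|+9}{16\,t}\,. \label{bound}
\end{equation}
Thus $\bar p\to-1$ and $u\to-x$ as $t\to\infty$, uniformly on compact
subsets of $\mathbb{C}$. This is the first line of (\ref{limits}), whose
right side $|z|^{2}$ is a stationary solution of (\ref{V}).
\end{enumerate}
\end{theorem}

\begin{remark}\label{inner}\rm
Among functions holomorphic in $x$ near $0$ and $C^{1}$ in $t$, problem
(\ref{u}) has no other solution. Indeed, the difference $\delta$ of two
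solutions of (\ref{p}) satisfies a linear equation
$\delta_{t}=A\delta_{x}+B\delta$, with $A,B$ continuous in $t$ and
holomorphic in $x$. If $\delta(t_{0},\cdot)=0$, then $\delta$ vanishes
along the curves $\dot x=-A$, which cover a neighborhood of $x=0$ for
$t$ near $t_{0}$. By the identity theorem the set of such $t_{0}$ is
open, and it is also closed and contains $0$. By Cauchy's estimates, a
uniform limit on $[0,T]\times\{|x|<r\}$ of solutions $u^{(N)}$ of
(\ref{uN}), holomorphic in $x$, solves (\ref{u}). Any such limit is
therefore the function $u$ of part (b).
\end{remark}

\noindent\textbf{Proof of Theorem \ref{gauss}.} \emph{Part (a).} Put
\[
k=\frac{1+p}{1+p-p\lambda}\,,\qquad
K=\int_{1}^{e^{2t}}k\,\lambda^{d/2-2}\,d\lambda,\qquad
D=\partial_{t}-2p(1+p)\partial_{p}\,.
\]
We have $p(1+p)k_{p}=\lambda k_{\lambda}$, and $k=1+p$ at $\lambda=1$.
Integrating by parts, the boundary term at $\lambda=e^{2t}$ cancels
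$K_{t}$, so that
\[
DK=K_{t}-2\int_{1}^{e^{2t}}k_{\lambda}\,\lambda^{d/2-1}\,d\lambda
=2(1+p)+(d-2)K .
\]
Since $(d-2)\beta_{c}=2d$, it follows that
\[
DG-(d-2)G=-\frac{d}{2}-\frac{d-2}{2}\,p-p(1+p)+\frac{d}{2}(1+p)=-p^{2}.
\]
Together with $Dp^{-2}=4(1+p)p^{-2}$ and $G(0,p)=\beta/4+p/2$, this is
(\ref{v}). For $d=4$ the integral is
$K=-p^{-1}(1+p)\ln(1+p-pe^{2t})$, which gives (\ref{v4}).

\head{The branch at the origin.} Part (b) rests on the following fact.

\begin{lemma}\label{zero}
$G(t,\cdot)$ has exactly one zero in $\Omega_{t}$. It is negative and
simple.
\end{lemma}

\noindent\emph{Proof of lemma.} We have
\[
\operatorname{Im}k=\frac{\lambda\operatorname{Im}p}{|1+p-p\lambda|^{2}}\,,
\qquad k_{p}=\frac{\lambda}{(1+p-p\lambda)^{2}}\,.
\]
So $\operatorname{Im}G\neq0$ off the real axis, and $G_{p}\geq1/2$ on
the half--line or line $\Omega_{t}\cap\mathbb{R}$. Finally,
$G(t,0)=\beta e^{(d-2)t}/4>0$. \done

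\medskip
Any solution of $v(t,p)=x$ holomorphic near $x=0$ must pass through this
zero, where $v_{p}>0$. The implicit function theorem gives exactly one
such solution $\bar p$, analytic in $(t,x)$. At $t=0$ it is the regular
root of $xp^{2}=p/2+\beta/4$, which is $u_{0}'(x)$. Differentiating
$v(t,\bar p)=x$ gives $v_{p}\bar p_{x}=1$ and
$v_{t}\bar p_{x}=-\bar p_{t}$. Thus (\ref{v}) multiplied by $\bar p_{x}$
is (\ref{p}), and (b) is proved.

\head{The critical limit.} Let $d\geq4$ and $\beta=\beta_{c}$, so that
$\beta_{c}/4=1/2+1/(d-2)$. On the disc $|1+p|\leq1/2$, the equation
$v(t,p)=x$ reads
\begin{equation}
(1+p)\,I(p)=R(p), \label{IR}
\end{equation}
where
\[
I(p)=\frac{d}{4}\int_{1}^{e^{2t}}
\frac{\lambda^{d/2-2}\,d\lambda}{\lambda-(\lambda-1)(1+p)}\,,\qquad
R(p)=xp^{2}-\frac{1+p}{2}-\frac{1}{d-2}\,.
\]
The denominator in $I$ lies within $\lambda/2$ of $\lambda$. Its
reciprocal therefore lies in the disc with diameter
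$[2/(3\lambda),2/\lambda]$. As $(d/4)\lambda^{d/2-2}\geq1$, we obtain
\begin{equation}
\operatorname{Re}I(p)\geq\int_{1}^{e^{2t}}\frac{2\,d\lambda}{3\lambda}
=\frac{4t}{3}\,,\qquad\text{while}\qquad
|R(p)|\leq\frac{9|x|+3}{4}\,. \label{key}
\end{equation}
If $27|x|+9<8t$, then $|R|<2t/3\leq|(1+p)I|$ on the circle $|1+p|=1/2$.
Inside it, $(1+p)I$ has only the simple zero $-1$. By Rouch\'e's theorem,
(\ref{IR}) has exactly one root in the disc, counted with multiplicity.
Being simple, this root is holomorphic in $x$. At $x=0$ it is the zero
of Lemma \ref{zero}, so it continues $\bar p$. Inserting (\ref{key})
into (\ref{IR}) gives (\ref{bound}), and integration in $x$ gives
$u\to-x$. Substitution shows that $|z|^{2}$ is stationary for (\ref{V}).
\done

\head{The initial value.} It remains to prove Proposition \ref{init}.
The Riccati equation used for this appears in \cite{CM2}, and the
recursion it produces is Kishore's formula for sums over Bessel zeros
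\cite{Ki}. We derive both.

\medskip
\noindent\emph{Proof of Proposition \ref{init}.} Write
$f(x)=\phi_{0}^{(N)}(\sqrt{N}z)$, an entire function of $x=-|z|^{2}$
with $f(0)=1$. The a priori measure lives on the sphere of radius
$\sqrt{\beta N}$, so $\Delta_{z}f=-\beta N^{2}f$, that is,
$4xf''+2Nf'=\beta N^{2}f$. Hence $q=f'/(Nf)=-u_{x}^{(N)}(0,\cdot)$
satisfies
\[
xq^{2}+\frac{x}{N}\,q'+\frac{q}{2}=\frac{\beta}{4}\,.
\]
For $q=\sum_{n\geq0}c_{n}(-x)^{n}$ this says
\[
c_{0}=\frac{\beta}{2}\,,\qquad
\Bigl(\frac{1}{2}+\frac{n}{N}\Bigr)c_{n}=\sum_{i+j=n-1}c_{i}c_{j}
\quad(n\geq1).
\]
By induction, each $c_{n}$ is positive and tends monotonically from
below to its value at $1/N=0$. Those values are the coefficients of
$\beta/(1+\sqrt{1+4\beta x})$, whose series has radius $1/(4\beta)$.
Dominated convergence and integration in $x$ finish the proof. \done

\section{Normal Fluctuations}\label{NF}

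Now let $\gamma=d$ and $0<\beta<\beta_{c}$. We use tildes for this
normalization, and keep $u$, $v$ and $\bar p$ for the functions of
Theorem \ref{gauss}(a),(b) at the same $\beta$.

\head{Initial value problem.} The counterparts of (\ref{u}) and
(\ref{v}), with unchanged initial values, are
\begin{align}
\tilde u_{t}&=e^{-2t}\bigl(\tilde u_{x}-2x\tilde u_{x}^{2}
-\tilde u_{x}(t,0)\bigr)-d\,x\tilde u_{x}+d\,\tilde u, \label{ut}\\
\tilde v_{t}-2e^{-2t}p^{2}\tilde v_{p}
&=-e^{-2t}+\bigl(d+4e^{-2t}p\bigr)\tilde v. \label{vt}
\end{align}
The two normalizations of the block spin differ by a factor $e^{t}$.
Accordingly, the chain rule shows that
\begin{equation}
\tilde u(t,x)=u(t,e^{2t}x),\qquad
\tilde v(t,p)=e^{-2t}v(t,e^{-2t}p) \label{scale}
\end{equation}
transform (\ref{u}) and (\ref{v}) into (\ref{ut}) and (\ref{vt}). No new
equation has to be solved.

\head{Main result.} For $\operatorname{Re}p\leq0$ put
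\[
F(p)=\frac{\beta-\beta_{c}}{4}
+\frac{d}{4}\int_{0}^{1}\frac{s^{d/2-2}\,ds}{1-ps}\,.
\]
On the negative axis $F'>0$, and $F$ runs from
$F(-\infty)=(\beta-\beta_{c})/4<0$ to $F(0)=\beta/4>0$. It thus has a
single negative zero $\hat p$, which is simple. Set
$\mu(\beta)=1/(2\hat p)$. For $d=4$, the equation for $\hat p$ is
$1-\beta/4=-\ln(1-\hat p)/\hat p$.

\begin{theorem}\label{normal}
Let $d>2$ and $0<\beta<\beta_{c}$. The function $\tilde v$ of
(\ref{scale}) solves (\ref{vt}). For $d=4$ it equals
\[
\frac{e^{4t}}{p^{2}}\left(\frac{\beta}{4}-1+e^{-2t}+\frac{p}{2}e^{-4t}
-\Bigl(\frac{1}{p}+e^{-2t}\Bigr)\ln\bigl(1-p+pe^{-2t}\bigr)\right).
\]
For each $t\geq0$, the equation $\tilde v(t,p)=x$ has exactly one
solution holomorphic near $x=0$, namely $\tilde p=\tilde u_{x}$. For
large $t$ it extends holomorphically to $|x|<e^{2t}$, and there
\[
|\tilde p(t,x)-\hat p|\leq Ce^{-\kappa t},\qquad\kappa=\min(2,d-2),
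\]
with $C$ depending only on $d$ and $\beta$. Thus
$\tilde u(t,x)\to\hat p\,x$ uniformly on compact subsets of
$\mathbb{C}$. This is the second line of (\ref{limits}), whose right
side is stationary for (\ref{V}) with $\gamma=d$ and $c=0$.
\end{theorem}

\noindent\emph{Proof.} The assertions for fixed $t$ are Theorem
\ref{gauss}(a),(b) rewritten by (\ref{scale}). Put $\tau=e^{-2t}$. The
equation $\tilde v(t,p)=x$ is equivalent to the vanishing of
$\tau^{d/2-1}\bigl(G(t,\tau p)-\tau xp^{2}\bigr)$. With $s=\tau\lambda$
in (\ref{G}), this expression becomes
\[
\frac{\beta-\beta_{c}}{4}
+\frac{d}{4}(1+\tau p)\int_{\tau}^{1}\frac{s^{d/2-2}\,ds}{1-p(s-\tau)}
+\tau^{d/2-1}\Bigl(\frac{\beta_{c}}{4}+\frac{\tau p}{2}
-\tau xp^{2}\Bigr).
\]
Choose $m>0$ and a closed disc in $\operatorname{Re}p<0$, centered at
$\hat p$, on which $|F(p)|\geq m|p-\hat p|$. On this disc the
denominators $1-p(s-\tau)$ and $1-ps$ have modulus at least $1$. Hence
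the displayed expression is $F(p)+O(\tau+\tau^{d/2-1})$, uniformly in
$p$ and in $|x|<1/\tau$.

For large $t$, Rouch\'e's theorem gives exactly one root in the disc. It
is simple, hence holomorphic in $x$, and it continues $\tilde p$ by
Lemma \ref{zero}. Moreover,
$m|\tilde p-\hat p|\leq|F(\tilde p)|=O(e^{-\kappa t})$. Integration in
$x$ gives $\tilde u\to\hat p\,x=-|z|^{2}/2\mu(\beta)$. Finally, every
multiple of $|z|^{2}$ satisfies $dU-(d/2)\,z\cdot U_{z}=0$. \done

\section{Conclusions and Final Remarks}\label{CR}

Both limit laws have been read off from the single function (\ref{G}).
Rouch\'e's theorem also underlies the inverse function theorem used in
\cite{MCG}. The saving here comes from applying it on a fixed disc
around the fixed point, where (\ref{key}) supplies the existence of the
root, its domain of holomorphy and its rate of convergence at once. The
role of $d=4$ is visible in the same inequality: $I(-1)$ is a multiple
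of $\int_{1}^{e^{2t}}\lambda^{d/2-3}\,d\lambda$, which is unbounded in
$t$ exactly when $d\geq4$.

The radius $(8t-9)/27$ in Theorem \ref{gauss}(c) agrees to leading order
with the distance to the edge of the Lee--Yang zeroes computed for $d=4$
in Section 3 of \cite{MCG}. The description of the image domains in that
section is not needed for the limit laws, and we have not revisited it.

\begin{thebibliography}{MCG}

\bibitem[BHM]{BHM} G. Ben Arous, O. Hryniv and S. Molchanov,
``Phase transition for the spherical hierarchical model'',
Markov Process. Related Fields \textbf{8}, 565--594 (2002).

\bibitem[BK]{BK} T. H. Berlin and M. Kac, ``The spherical model of a
ferromagnet'', Phys. Rev. \textbf{86}, 821--835 (1952).

\bibitem[CM]{CM} W. R. P. Conti and D. H. U. Marchetti, ``Hierarchical
spherical model as a viscosity limit of corresponding $O(N)$ Heisenberg
model'', arXiv:0804.2704.

\bibitem[CM2]{CM2} W. R. P. Conti and D. H. U. Marchetti, ``Singular
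perturbation of nonlinear systems with regular singularity'',
arXiv:1207.4212.

\bibitem[CT]{CT} J. Comellas and A. Travesset, ``$O(N)$ models within
the local potential approximation'', arXiv:hep-th/9701028.

\bibitem[DM]{DM} M. D'Attanasio and T. R. Morris, ``Large $N$ and the
renormalization group'', arXiv:hep-th/9704094.

\bibitem[F]{F} G. Felder, ``Renormalization group in the local potential
approximation'', Commun. Math. Phys. \textbf{111}, 101--121 (1987).

\bibitem[Ki]{Ki} N. Kishore, ``The Rayleigh function'',
Proc. Amer. Math. Soc. \textbf{14}, 527--533 (1963).

\bibitem[KNP]{KNP} Yu. A. Kubyshin, R. Neves and R. Potting, ``Solutions
of the Polchinski ERG equation in the $O(N)$ scalar model'',
arXiv:hep-th/0202199.

\bibitem[MCG]{MCG} D. H. U. Marchetti, W. R. P. Conti and L. F. Guidi,
``Hierarchical spherical model from a geometric point of view'',
arXiv:0802.3317.

\bibitem[W]{W} H. Watanabe, ``Triviality of hierarchical $O(N)$ spin
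model in four dimensions with large $N$'', arXiv:hep-lat/0311005.

\end{thebibliography}

\end{document}
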